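\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Var{\operatorname{Var}}
\def\dist{\operatorname{dist}}
\def\av{\operatorname{av}}

\begin{document}

\title[Strong local nondeterminism]{Spectral description of strongly locally nondeterministic Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions on the spectral measure for one-sided and for two-sided strong local nondeterminism of a Gaussian process with stationary increments. The measure may be discrete or singular. In the one-sided case we also find the critical length of the time interval.
\end{abstract}
\maketitle

\section{Introduction}

We answer the following question for processes with one time parameter.

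\medskip

\textit{For which spectral measures is a Gaussian process with stationary increments strongly locally nondeterministic?}

\medskip

Local nondeterminism was introduced by Berman \cite{Be73}, and its strong form by Cuzick and DuPreez \cite{CD}, see also \cite{Pi}. It is the usual substitute for independence of increments in the study of local times, small ball probabilities and moduli of continuity; see the survey \cite{Xi}, and \cite{CLX} for recent applications. Spectral conditions for it have been sought since the 1970s \cite{Be73,Cu,Be87,Xi,LX}. To our knowledge, the general conditions found so far are only sufficient. Theorems \ref{one} and \ref{two} give necessary and sufficient ones.

Let $X(t)$, $t\in\R$, be a real centered Gaussian process with stationary increments, $X(0)=0$, and
\[ \sigma^2(h):=\mathbb E X(h)^2=\int |e^{ihx}-1|^2\,d\Delta(x). \]
Here the spectral measure $\Delta$ is an even measure on $\R\setminus\{0\}$ which integrates $\min(1,x^2)$. Fix a gauge $\varphi$ on $(0,1]$ such that $\varphi(1)=1$, the ratio $\varphi(h)/h^2$ is nonincreasing, and $\varphi(h)/h^\alpha$ is nondecreasing for some $\alpha\in(0,1]$. Put $\varphi(h)=h$ for $h\ge1$. The main example is $\varphi(h)=h^{2H}$, $0<H<1$. We assume throughout that
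\begin{equation}\label{upper} \sigma^2(h)\le C\varphi(h),\qquad 0<h\le 1 . \end{equation}
The process is \textit{one-sided strongly locally nondeterministic} (SLND) on $[0,T]$ if for some $c>0$
\[ \Var\bigl(X(t)\mid X(s):\ 0\le s\le t-h\bigr)\ge c\,\varphi(h),\qquad 0<h\le t\le T . \]
It is \textit{two-sided SLND} on $[0,T]$ if the same holds with conditioning on all $s\in[0,T]$ such that $|s-t|\ge h$. The criteria are stated for the normalized spectral measure
\[ d\mu=\frac{d\Delta}{w},\qquad w(x)=\frac{\varphi(1/|x|)}{|x|}. \]
For fractional Brownian motion $\mu$ is a multiple of Lebesgue measure outside $[-1,1]$.

The one-sided criterion rests on one definition. For a bounded open interval $I$ let
\[ e_n(I)=|I|^{-2n-1}\min\Bigl\{\int_I|p|^2d\mu:\ p \text{ is a monic polynomial of degree } n\Bigr\}. \]
Given $d,M>0$, we call $I$ \textit{$(d,M)$-thin} if $n=d|I|$ is an integer and $e_n(I)<e^{-Mn}$.

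\begin{theorem}\label{one}
Let $d_*\in[0,\infty]$ be the supremum of those $d>0$ for which there are $M$ and $C$ such that
\begin{equation}\label{crit1} \sum_j|I_j|^2\le CR \end{equation}
for all $R\ge1$ and all families of disjoint $(d,M)$-thin intervals $I_j\subset[-R,R]$. (If there is no such $d$, put $d_*=0$.) Then $X$ is one-sided SLND on $[0,T]$ for every $T<2\pi d_*$, and for no $T>2\pi d_*$.
\end{theorem}

For the two-sided criterion fix $\Lambda>0$ and put
\[ n(x)=\lceil\log^2(2+|x|)\rceil,\qquad I(x)=[x-\Lambda n(x),\,x+\Lambda n(x)], \]
\[ K_\Lambda(x)=\sup\Bigl\{|p(x)|^2:\ \deg p\le n(x),\ \int_{I(x)}|p|^2d\mu\le1\Bigr\}\in(0,\infty]. \]
Thus $1/K_\Lambda(x)$ is a Christoffel function of the restriction of $\mu$ to $I(x)$.

\begin{theorem}\label{two}
The process $X$ is two-sided SLND on $[0,T]$ for some $T>0$ if and only if there are $\Lambda>0$, $x_0\ge1$ and an integer $N\ge0$ such that
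\begin{equation}\label{crit2} \sup_{R\ge x_0}\ \inf_q\ \frac1R\int_{x_0}^R|q(x/R)|^2K_\Lambda(x)\,dx<\infty , \end{equation}
where the infimum is over monic polynomials of degree $N$.
\end{theorem}

The closest earlier result which allows a discrete spectrum is due to Luan and Xiao. They treat random fields. For one time parameter their theorem gives the following.

\begin{theorem}[\cite{LX}]\label{LX}
Let $\varphi(h)=h^{2H}$, $0<H<1$. Suppose that, for some $L$, the masses $\mu([x,x+L])$ lie between two positive constants for all large $x$. Then $X$ is two-sided SLND on sufficiently short intervals.
\end{theorem}

We deduce theorem \ref{one} from two estimates for exponential sums. Let $\mathcal E_T$ be the linear span of the functions $e^{isx}$, $0\le s\le T$. Given $d$ and $M$, let $D(x)$ be the supremum of the lengths of the $(d,M)$-thin intervals containing $x$, or $0$ if there are none. Put
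\[ P_R(x)=\frac{R}{\pi(R^2+x^2)},\qquad S(R)=1+\int D(x)P_R(x)\,dx . \]

\begin{theorem}\label{main}
Let $\mu$ be a positive measure with $\mu([-r,r])\le Ar$ for $r\ge1$.

(a) Let $T<2\pi d$ and $M>0$. There is $C$ with the following property. If $S(R)\le R/C$, $f\in\mathcal E_T$, and $\int_{-r}^r|f|^2d\mu\le r^3/R^2$ for all $r\ge R$, then
\[ \int\log^+|f|\,P_R\,dx\le CS(R). \]

(b) Let $T>2\pi d$. There are $M,C,c>0$ such that for all $R\ge1$
\[ \lambda_T(R):=\inf\Bigl\{\int|f|^2P_R\,d\mu:\ f\in\mathcal E_T,\ f(iR)=1\Bigr\}\le Ce^{-c\min(S(R),R)} . \]
\end{theorem}

We make several comments on these statements.

(i) Apart from \eqref{upper}, nothing is assumed about $\Delta$. Both criteria are local in frequency: $e_n(I)$ and $K_\Lambda(x)$ are determined by finitely many moments of $\mu$ on a single interval. An interval is thin, for instance, if its mass is exponentially small enough, or if its mass sits on at most $d|I|$ points. On the circle, smallness of such polynomial minima is described through capacity in \cite{BKS}.

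(ii) For prediction from the whole past and for interpolation from the whole line, the classical quantities are the geometric and the harmonic mean of the spectral density \cite{DM}. They ignore the singular part of $\Delta$, which may be all that matters on a finite time interval. Conditions \eqref{crit1} and \eqref{crit2} take their place. Proposition \ref{masses} shows in particular that the pointwise lower bound in theorem \ref{LX} can be replaced by a bound on the corresponding mean.

(iii) Whether a finite segment of the past determines the process is the type problem. It was solved by Poltoratski \cite{Po}, who built on the Beurling--Malliavin theory \cite{BM}. That result concerns positivity of the prediction error, and we need its order as $h\to0$. Sums of squared lengths and logarithmic energies are familiar from those papers, but we do not use their theorems.

(iv) The two forms of SLND are different, and neither follows from $\sigma^2\asymp\varphi$; see section 5. The polynomial $q$ in \eqref{crit2} allows a bounded number of exceptional frequencies in $[0,R]$, and it cannot be omitted.

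(v) We do not decide the case $T=2\pi d_*$, and we do not find the critical length in the two-sided case.

\subsection{Notations and basics.}
We write $a\lesssim b$ for $a\le Cb$. Constants may depend on the fixed data ($X$, $A$, $d$, $M$, $T$, $\Lambda$), but not on the functions, intervals and scales being estimated. The mean over a planar set $\Omega$ is denoted by $\av_\Omega$, and the Laplacian by $\nabla^2$. The norm $\|f\|$ is that of $L^2(\Delta)$. We let $B_a$ be the space of entire functions of exponential type at most $a$ which are bounded on $\R$. They satisfy Bernstein's inequality $\sup_\R|f'|\le a\sup_\R|f|$.

The assumptions on $\varphi$ give
\begin{equation}\label{w} |x/y|^3\le w(y)/w(x)\le1,\qquad 0<|x|\le|y| . \end{equation}
Averaging \eqref{upper} over $0<h<1/r$ gives $\Delta(\{|x|\ge r\})\lesssim\varphi(1/r)$. Hence $\mu([-r,r])\lesssim r$ for $r\ge1$, and theorem \ref{main} applies to $\mu$.

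Let $\mathcal F(h,T)$ be the set of sums
\[ f(x)=1+\sum_j c_je^{is_jx},\qquad c_j\in\R,\quad h\le|s_j|\le T,\quad f(0)=0, \]
and let $\mathcal F^+(h,T)$ consist of those with all $s_j>0$. Since $X(0)=0$, one-sided SLND on $[0,T]$ means that
\begin{equation}\label{ineq} \|f\|^2\gtrsim\varphi(h) \end{equation}
for $f\in\mathcal F^+(h,T)$. Two-sided SLND on $[0,T]$ implies \eqref{ineq} on $\mathcal F(h,T/2)$, and follows from \eqref{ineq} on $\mathcal F(h,T)$. These classes shrink as $h$ grows, so it suffices to consider small $h$.

For given $d$ and $M$, condition \eqref{crit1} holds if and only if $S$ is bounded on $[1,\infty)$. Indeed, for disjoint thin intervals in $[-R,R]$,
\begin{equation}\label{sumS} \sum|I_j|^2\le\int_{-R}^RD\,dx\le2\pi RS(R). \end{equation}
Conversely, \eqref{crit1} for a single interval shows that all thin intervals meeting $[-R,R]$ lie in $[-C'R,C'R]$. Select disjoint ones among them greedily, longest first. Then $D\le\sum|I_j|\mathbf 1_{3I_j}$ on $[-R,R]$, so $\int_{-R}^RD\,dx\lesssim R$, and $S$ is bounded.

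\subsection{Outline of the argument.}
For theorem \ref{main}(a) we approximate $f$ on a long interval by a trigonometric polynomial, which moves the problem to the circle. There the Szeg\H{o} minimum is bounded below by a power of a Toeplitz determinant of slightly higher order. We write this determinant as a multiple integral and keep only the configurations with a prescribed number of points in each member of a family of non-thin intervals.

For (b) we use that $\mathcal E_T$, after completion, is stable under division by $x-z$ at a zero $z$. Because of this, the Cauchy transform of the measure representing evaluation at $iR$ decays exponentially in the lower half-plane. Near a thin interval the transform is close to a meromorphic function with too few poles to produce that decay. It must therefore be small in the upper half-plane as well.

Theorem \ref{one} then follows by duality. For theorem \ref{two} we compare $K_\Lambda$ with the norms of point evaluations on $B_a$. The polynomial $q$ comes from the zeros of the Fourier transform of the dual extremal function.

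\section{Proof of Theorem \ref{main}}

We start with (a). Fix $d'$ with $T/2\pi<d'<d$, and put $c_0=(1/d'-1/d)/2$. For an interval $I$ let $I'$ be the concentric open interval of length $d'|I|/d$. Given an integer $N\ge2$, put
\[ L=N/d',\qquad J=[-L/2,L/2],\qquad \zeta(x)=e^{2\pi ix/L}. \]

\begin{lemma}\label{circle}
Let $0<\theta<1$ and $L\ge2$. Suppose that $J$ is split into intervals $I_j$ such that $|I_j|\le L/2$, the numbers $n_j=d'|I_j|$ are integers, and no $I_j'$ is thin. Then for every polynomial $Q$ of degree at most $\theta N$
\[ \frac1L\int_J\log(1+|Q\circ\zeta|^2)\,dx\le\frac CN\sum_jn_j^2+\log\Bigl(\frac1L\int_{\bigcup I_j'}(1+|Q\circ\zeta|^2)\,d\mu\Bigr). \]
\end{lemma}

\begin{proof}
Let $m$ be the image under $\zeta$ of the restriction of $\mu/L$ to $\bigcup I_j'$. Let $\gamma_k$ be the minimum of $\int|p|^2dm$ over monic $p$ of degree $k$. Then $A\ge\gamma_0\ge\gamma_1\ge\dots$, and Heine's formula for the Gram determinant \cite{Sz} reads
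\begin{equation}\label{heine} \prod_{k<N}\gamma_k=\frac1{N!}\int\prod_{a<b}|z_a-z_b|^2\,dm(z_1)\cdots dm(z_N). \end{equation}
We restrict the integral to configurations with exactly $n_j$ points in each $I_j'$. This replaces $1/N!$ by $\prod 1/n_j!$ and the domain by $\prod (I_j')^{n_j}$.

Fix such a configuration. Let $\nu_j$ be the counting measure of its points in $I_j'$, let $\tau_j$ be the measure $d'\,dx$ on $I_j$, and put $\eta_j=\nu_j-\tau_j$. Write
\[ [\nu,\nu']=\iint\log|\zeta(x)-\zeta(y)|\,d\nu(x)\,d\nu'(y). \]
The measure $\sum\tau_j$ has zero potential on $J$. Hence the logarithm of the product over pairs lying in different intervals is
\[ \sum_{j\ne l}[\nu_j,\nu_l]=-\sum_j[\tau_j,\tau_j]-2\sum_j[\eta_j,\tau_j]+\sum_{j\ne l}[\eta_j,\eta_l]. \]
For $x,y\in I_j$ we have $4|x-y|\le L|\zeta(x)-\zeta(y)|\le2\pi|x-y|$. So the potential of $\tau_j$ on $I_j$ equals $n_j\log(|I_j|/L)+O(n_j)$. As $\eta_j$ has zero mass,
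\[ [\tau_j,\tau_j]=n_j^2\log(|I_j|/L)+O(n_j^2),\qquad[\eta_j,\tau_j]=O(n_j^2). \]
The function $u_j(x)=\eta_j((-\infty,x])$ vanishes off $I_j$. Since $\nu_j$ is carried by $I_j'$, it satisfies $|u_j(x)|\lesssim\dist(x,\partial I_j)$. Integrating by parts in both variables and using $2|u_ju_l|\le u_j^2+u_l^2$, we get
\[ \Bigl|\sum_{j\ne l}[\eta_j,\eta_l]\Bigr|\le\sum_j\int_{I_j}u_j(x)^2\int_{J\setminus I_j}\frac{(\pi/L)^2\,dy}{\sin^2(\pi(x-y)/L)}\,dx\lesssim\sum_jn_j^2 , \]
because the inner integral is $O(1/\dist(x,\partial I_j))$. Thus the pairs from different intervals contribute at least $\prod_j e^{-Cn_j^2}(|I_j|/L)^{-n_j^2}$, whatever the configuration.

For the pairs within one interval we use Heine's formula on the line. The numbers $e_k(I_j')$ do not increase with $k$, and $I_j'$ is not thin. Therefore
\[ \frac1{n_j!}\int_{(I_j')^{n_j}}\prod_{a<b}\Bigl|\frac{x_a-x_b}L\Bigr|^2\prod_a\frac{d\mu(x_a)}L=\Bigl(\frac{|I_j'|}L\Bigr)^{n_j^2}\prod_{k<n_j}e_k(I_j')\ge\Bigl(\frac{|I_j'|}{Le^M}\Bigr)^{n_j^2}. \]
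The powers of $|I_j|/L$ cancel, and \eqref{heine} is at least $\exp(-C\sum n_j^2)$. With $n=\lfloor\theta N\rfloor$ it is at most $A^n\gamma_n^{N-n}$. Since $\sum n_j^2\ge N$, it follows that
\[ \log(1/\gamma_n)\le\frac CN\sum n_j^2 . \]

By the Fej\'er--Riesz theorem, $1+|Q|^2=|Q_1|^2$ on the circle, where $Q_1$ has degree $n$ and all its zeroes lie in the disc. If $b$ is its leading coefficient, then $\log|b|^2$ is the mean of $\log(1+|Q|^2)$. The lemma follows from $|b|^2\gamma_n\le\int|Q_1|^2dm$.
\end{proof}

For $f\in\mathcal E_T$ put $Y(r)=\int\log^+|f|\,P_r\,dx$.

\begin{lemma}\label{local}
There are $\theta<1$, $\delta>0$ and $r_0$ with the following property. If $r\ge r_0$, $8r\le L<16r$ and $Y(r)\le\delta r$, then some polynomial $Q$ of degree at most $\theta N$ satisfies
\[ |Q\circ\zeta|\le|f|+1\ \text{ for }|x|\le L/2-c_0,\qquad |f|\le2|Q\circ\zeta|+2\ \text{ for }|x|\le r . \]
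\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $\theta:=(T/2+2\eta)/(\pi d')<1$. Let $g(z)=e^{-iTz/2}f(z)$, and let $\Omega$ be the rectangle $|x|\le L/2$, $|y|\le L$, where $z=x+iy$.

We have $\log|g(z)|\le T|y|/2+u(x+i|y|)$, where $u$ is the Poisson integral of $\log^+|f|$. Average this over a disc of radius $\varepsilon L\le L$ centered in $\Omega$. The Poisson kernel at a point $t$ is $O(P_r(t))$ on this disc if $|t|\ge4L$. If $|t|\le4L$, we bound it by $1/|z-t|$, whose mean is $O(P_r(t)/\varepsilon)$. By subharmonicity,
\[ \log|g(z)|\le T|y|/2+T\varepsilon L+CY(r)/\varepsilon\le T|y|/2+\eta L/32,\qquad z\in\Omega, \]
provided that first $\varepsilon$ and then $\delta$ are chosen small enough.

Define
\[ \chi(z)=\sqrt{\frac{\eta}{\pi L}}\int_{-L/4}^{L/4}e^{-\eta(z-t)^2/L}dt . \]
Then $0<\chi\le1$ on $\R$, and $\chi\ge1/2$ on $[-r,r]$ for large $L$. Also $\chi(\pm L/2)\le e^{-\eta L/16}$, and $|\chi(z)|\le e^{\eta|y|}\chi(x)$ in $\Omega$. Put $n=\lceil\theta N\rceil$, $b=\pi n/L\ge T/2+2\eta$, and $s(z)=\cos b(z+L/2)$. On $\partial\Omega$ we have $|s|\ge e^{b|y|}/4$, and hence $|g\chi/s|\le4e^{-\eta L/32}$.

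Let $x_1,\dots,x_n$ be the zeroes of $s$ in $J$. For real $x$ with $|x|\le L/2-c_0$ the residue theorem gives
\[ g(x)\chi(x)+\sum_{k=1}^n\frac{c_k\,s(x)}{\sin(\pi(x_k-x)/L)}=\frac{s(x)}{2iL}\oint_{\partial\Omega}\frac{g(z)\chi(z)\,dz}{s(z)\sin(\pi(z-x)/L)}, \]
with $c_k$ independent of $x$. The right side is $O(Le^{-\eta L/32})$, so its modulus is at most $1$ for large $L$. The sum on the left equals $e^{-\pi i(n-1)x/L}Q(\zeta(x))$ for a polynomial $Q$ of degree at most $n-1\le\theta N$. This $Q$ has the required properties.
\end{proof}

Let $f$ and $R$ be as in (a). Since $S\ge1$, we may assume $R\ge r_0\ge1$. We claim that if $r\ge R$ and $Y(r)\le\delta r$, then
\begin{equation}\label{scale} \frac1r\int_{-r}^r\log^+|f|\,dx\lesssim1+\log\frac rR+\frac1r\int_{-8r}^{8r}D\,dx . \end{equation}
Take for $N$ the power of two with $8r\le L<16r$. Call a dyadic subinterval $I$ of $J$ \textit{bad} if $I'$ is thin. If a half of $J$ is bad, then $\int_JD\,dx\gtrsim r^2$, and \eqref{scale} holds because its left side is at most $2\pi\delta r$.

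Otherwise, start from the two halves of $J$. Bisect an interval as long as its length exceeds $1/d'$ and neither of its halves is bad. None of the final intervals $I_j$ is bad, and each has length $1/d'$ or has a bad half. Hence $n_j^2\lesssim\int_{I_j}(1+D)\,dx$. All the $I_j'$ lie in $\{|x|\le L/2-c_0\}$, so lemmas \ref{circle} and \ref{local} give \eqref{scale}.

The function $Y(r)/r$ is continuous and nonincreasing, and it tends to $0$ because $f$ is bounded. If $Y(r)\le\delta r$ for some $r\ge R$, then \eqref{scale} holds at all the scales $2^kr$, $k\ge0$. Summing with weights $2^{-k}$, we obtain
\begin{equation}\label{boot} Y(r)\le C_1\bigl(S(r)+\log(r/R)\bigr). \end{equation}
As $S(r)/r$ is nonincreasing, this gives $Y(r)/r\le2C_1S(R)/R<\delta$ if the constant $C$ in (a) is large. So $Y(r)/r$ never equals $\delta$ on $[R,\infty)$. By continuity $Y(R)<\delta R$, and \eqref{boot} with $r=R$ proves (a).

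\medskip

We turn to (b). We may assume that $\lambda=\lambda_T(R)>0$. Then there is $g$ with $\int|g|^2P_R\,d\mu=1$ such that
\[ \int fgP_R\,d\mu=\sqrt\lambda\,f(iR),\qquad f\in\mathcal E_T . \]
By Fubini's theorem this extends to all $f(x)=\int e^{isx}d\kappa(s)$, where $\kappa$ is a finite measure on $[0,T]$. For nonreal $z$ the function $(e^{iTx}-e^{iTz})(x-iR)/(x-z)$ is of this form and vanishes at $iR$. Thus, with $d\nu=(x-iR)gP_R\,d\mu$,
\[ F_1(z):=\int\frac{e^{iTx}d\nu(x)}{x-z}=e^{iTz}F(z),\qquad F(z):=\int\frac{d\nu(x)}{x-z}. \]
This division argument is classical \cite{dB}. Note that $F(iR)=\sqrt\lambda$, $|d\nu|\le|g|\,d\mu$, and $\int|x-iR|^{-1}|d\nu|\lesssim1$.

If $G$ is the Cauchy transform of a positive measure, then $\log|G+i|$ is a harmonic majorant of $\log^+|G|$ in $\C_+$. Splitting the measures into four positive parts, we find a common harmonic majorant $U_0$ of $\log^+|F(z)|$ and $\log^+|F_1(\bar z)|$ in $\C_+$ with $U_0(iR)\lesssim1$. Let $U_1$ be the Poisson integral of $|g|^2d\mu$, and put
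\[ U=1+3U_0+U_1-\log|F| . \]
This function is superharmonic in $\C_+$, and
\begin{equation}\label{U} U(z)\ge1+U_1(z)+\bigl|\log|F(z)|\bigr|+\log^+|F_1(\bar z)|,\qquad U(iR)\le C-\tfrac12\log\lambda . \end{equation}

For an interval $I$ of length $\ell$ write $\Omega_I=I\times(-\ell,\ell)$ and $\Omega_I^+=I\times(0,\ell)$. The next lemma extends to thin intervals the mechanism of Beurling's gap theorem (see \cite{Ko}), where $I$ is a gap in the support.

\begin{lemma}\label{thin}
If $M$ is large enough, depending only on $T$ and $d$, then $\av_{\Omega_I^+}U\gtrsim|I|$ for every $(d,M)$-thin interval $I$.
\end{lemma}

\begin{proof}
Let $\ell=|I|$, $n=d\ell$, $a=\ell^ne^{-Mn/2}$, and $B=\ell^{-1}\int_I|g|^2d\mu$. Note that $B\lesssim\av_{\Omega_I^+}U_1$. There is a monic $p$ of degree $n$ with $\int_I|p|^2d\mu\le\ell a^2$. Replacing its zeroes by their real parts, we may assume that they are real. Put
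\[ \rho(z)=\int_I\frac{p(t)\,d\nu(t)}{t-z},\qquad\text{so that}\qquad\frac{|\rho(z)|}a\le\frac{\ell\sqrt B}{|y|}. \]
The function $H=pF-\rho$ extends analytically to $\Omega_I$. Consider
\[ V=\log(|H|+a)-\log|p|+T\max(-y,0). \]
The first term is subharmonic. So in $\Omega_I$ the distribution $\nabla^2V$ is at least $T$ times the length measure on $I$, minus $2\pi$ times the counting measure of the zeroes of $p$.

Fix $\varepsilon>0$ with $(1-\varepsilon)T>2\pi d$. We need a nonnegative $\chi\in C^2$, compactly supported in $\Omega_I$, such that
\[ \chi\le1\text{ on }I,\qquad\int_I\chi\,dx\ge(1-\varepsilon)\ell,\qquad|\nabla^2\chi|\lesssim\ell^{-2},\qquad\nabla^2\chi\ge0\text{ for }y<0 . \]
By scaling it suffices to construct it for $I=(0,1)$. Take a smooth $\beta\le1$ which equals $1$ on a subinterval of length $1-\varepsilon$ and $-1$ near the ends. With $K=2+\max|\beta''|$, the function $u=\beta(x)+K(y^2+2y)$ is subharmonic, and it is negative near $y=-1$. Let $\chi$ be $\max(u,0)^3$ times a smooth nonnegative cutoff in $y$, which equals $1$ for $y\le0$ and vanishes where $K(y^2+2y)\ge1/2$.

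Testing $\nabla^2V$ against $\chi$, we get
\begin{equation}\label{test} ((1-\varepsilon)T-2\pi d)\,\ell\le\iint V\,\nabla^2\chi\lesssim\av_{\Omega_I}V^++\av_{\Omega_I^+}V^- . \end{equation}
Let $G=F$ for $y>0$ and $G=F_1$ for $y<0$, and put $\gamma=e^{T/d-M/2}$. Since $|p|\ge|y|^n$, we have $e^{T\ell}a/|p|\le(\gamma\ell/|y|)^n$. Hence in $\Omega_I$
\[ e^V\le(1+|G|)\,(1+|\rho|/a)\,\bigl(1+(\gamma\ell/|y|)^n\bigr). \]
In $\Omega_I^+$ we also have $e^V\ge|F|/(1+|\rho|/a)$. The mean of $\log(1+|\rho|/a)$ is $O(1+B)$. For $\gamma\le1$, the mean of $\log(1+(\gamma\ell/|y|)^n)$ is at most $\log2+\gamma n$. So \eqref{U} and \eqref{test} give
\[ \ell\le C\av_{\Omega_I^+}U+C\gamma\ell \]
with $C$ independent of $M$. It remains to take $M$ so large that $C\gamma\le1/2$.
\end{proof}

\begin{lemma}\label{cover}
With $M$ as in lemma \ref{thin}, there is $\delta>0$ such that $U(iR)\le\delta R$ implies $\int DP_R\,dx\lesssim U(iR)$.
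\end{lemma}

\begin{proof}
By the Riesz representation, $U(z)=\beta y+\int k(z,\xi)\,dm(\xi)$. Here $\beta\ge0$, $m$ is a positive measure on $\C_+\cup\R$, and
\[ k(z,\xi)=\frac1{\operatorname{Im}\xi}\log\Bigl|\frac{z-\bar\xi}{z-\xi}\Bigr| \]
is extended to real $\xi$ by continuity. We have
\[ \frac{2y}{|z-\bar\xi|^2}\le k(z,\xi)\le\min\Bigl(\frac{2y}{|z-\xi|^2},\frac2{|z-\xi|}\Bigr). \]
The left inequality gives
\begin{equation}\label{mass} \beta+\int\frac{dm(\xi)}{(R+|\xi|)^2}\le\frac{U(iR)}R\le\delta . \end{equation}
Let $I$ be a thin interval with center $x_I$ and length $\ell$, and put $r_I=R+|x_I|$. The right inequality and lemma \ref{thin} give
\[ \beta+\int\frac{dm(\xi)}{(\ell+|\xi-x_I|)^2}\gtrsim1 . \]
By \eqref{mass}, the term $\beta$ and the points with $\ell+|\xi-x_I|\ge r_I/20$ contribute $O(\delta)$. We discard them, taking $\delta$ small, and split the remaining region into dyadic annuli. This yields an integer $j\ge0$ such that the disc $\mathcal B_I=\{|\xi-x_I|<2^j\ell\}$ satisfies
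\[ 2^j\ell\le r_I/10,\qquad m(\mathcal B_I)\gtrsim2^{3j/2}\ell^2 . \]
On $3\mathcal B_I$ we have $R+|\xi|\asymp r_I$.

Take any finite family of thin intervals with the same $j$, and select disjoint discs $\mathcal B_I$ greedily, largest first. Each interval of the family lies in $3\mathcal B_I$ for a selected $I$ which is at least as long. So the integral of $\max|I|\mathbf 1_I$ against $P_R\,dx$ is at most a constant times
\[ \sum_{I\text{ selected}}\frac{2^j|I|^2R}{r_I^2}\lesssim2^{-j/2}R\int\frac{dm(\xi)}{(R+|\xi|)^2}\le2^{-j/2}U(iR). \]
Now sum over $j$. Since thin intervals are open, $D$ is the supremum of countably many of the functions $|I|\mathbf 1_I$, and monotone convergence finishes the proof.
\end{proof}

As $U\ge1$, lemma \ref{cover} shows that $\min(S(R),R)\lesssim U(iR)$ in all cases. Together with \eqref{U} this proves (b).

\section{Proof of Theorem \ref{one}}

Let $T<2\pi d_*$. Choose $d>T/2\pi$ and $M$ for which \eqref{crit1} holds, so that $S$ is bounded. Let $R$ be large, and let $f\in\mathcal E_T$ satisfy $\|f\|^2\le\varphi(1/R)$. By \eqref{w},
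\[ \int_{-r}^r|f|^2d\mu\le\frac{\|f\|^2}{w(r)}\le\frac{r^3}{R^2},\qquad r\ge R . \]
Theorem \ref{main}(a) then gives $\int\log^+|f|\,P_R\,dx\le C_2$, with $C_2>0$ independent of $f$ and $R$.

Put $\varepsilon=e^{-C_2}/3$ and $R=(C_2+\log6)/h$, where $h$ is small. Suppose that some $f\in\mathcal F^+(h,T)$ has $\|f\|^2\le\varepsilon^2\varphi(1/R)$. The estimate just obtained, applied to $f/\varepsilon$, gives $|f(iR)|\le\varepsilon e^{C_2}=1/3$. On the other hand, $e^{-ihz}(f(z)-1)$ is bounded in $\C_+$, so
\[ \log|f(iR)-1|\le-hR+\int\log|f-1|\,P_R\,dx\le-hR+\log2+C_2=\log\tfrac13 . \]
These two bounds are incompatible. Hence $\|f\|^2>\varepsilon^2\varphi(1/R)\gtrsim\varphi(h)$ on $\mathcal F^+(h,T)$, and $X$ is one-sided SLND on $[0,T]$.

For the converse we need a dual form of SLND, which will also be used in section 4.

\begin{lemma}\label{dual}
Let $X$ be one-sided or two-sided SLND on $[0,T]$. For all small $h$ there is $\gamma_h\in L^1(\mu)$ with $\int|\gamma_h|^2d\mu\lesssim h$ such that the functions
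\[ v_h(t)=\int e^{ihtx}\gamma_h(x)\,d\mu(x) \]
are uniformly bounded and equicontinuous on $\R$, and $v_h(0)=1$. In the one-sided case $v_h(t)=0$ for $1\le t\le T/h-2$. In the two-sided case $v_h(t)=0$ for $3\le|t|\le T/(2h)-2$.
\end{lemma}

\begin{proof}
The class $\mathcal F^+(h,T)$, respectively $\mathcal F(h,T/2)$, is the real affine hull of the functions $1-e^{isx}$ with $h\le s\le T$, respectively $h\le|s|\le T/2$. Their inner products are real because $\Delta$ is even. Let $f_0$ be the element of least norm in the closure of the class, and put $g=\bar f_0/\|f_0\|^2$. Then $\|g\|^2\lesssim1/\varphi(h)$ by \eqref{ineq}. The function
\[ \psi(s)=\int(1-e^{isx})g\,d\Delta \]
vanishes at $0$ and equals $1$ for all $s$ in the stated range. By \eqref{upper}, $|\psi(s)-\psi(s')|\lesssim(|s-s'|/h)^{\alpha/2}$ when $|s-s'|\le h$.

Put $\gamma_h=(1-e^{ihx})^2gw$. Then $\gamma_h\in L^1(\mu)$ and
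\[ v_h(t)=-\psi(ht)+2\psi(ht+h)-\psi(ht+2h), \]
which gives all the assertions about $v_h$. By \eqref{w}, $|1-e^{ihx}|^4w(x)\le16h\varphi(h)$. Hence $\int|\gamma_h|^2d\mu\le16h\varphi(h)\|g\|^2\lesssim h$.
\end{proof}

Let $X$ be one-sided SLND on $[0,T]$, and let $0<2\pi d<T'<T$. For small $h$ the measure $d\nu=e^{ihx}\gamma_h\,d\mu$ annihilates $e^{isx}$ for $0\le s\le T'$. With $R=\kappa/h$,
\[ \int\frac{d\nu(x)}{x-iR}=ih\int_0^\infty e^{-\kappa t}v_h(1-t)\,dt . \]
The family $v_h$ is precompact for locally uniform convergence, and its limit points are bounded and nonzero at $0$. By uniqueness for the Laplace transform, for each $h$ there is $\kappa\in[1,2]$ such that the last integral has modulus at least a fixed $c>0$.

Let $f\in\mathcal E_{T'}$ and $f(iR)=1$. Then $(f-1)/(x-iR)$ is an integral of the exponentials $e^{isx}$, $0\le s\le T'$, so $\nu$ annihilates it. Therefore
\[ c^2h^2\le\Bigl|\int\frac{f\,d\nu}{x-iR}\Bigr|^2\le\int|\gamma_h|^2d\mu\int\frac{|f|^2d\mu}{R^2+x^2}\lesssim h^2\int|f|^2P_R\,d\mu . \]
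Thus $\lambda_{T'}(R)\gtrsim1$. By theorem \ref{main}(b), with the $M$ given there, $S(R)\lesssim1$ once $h$ is small. Such an $R$ exists in $[1/h,2/h]$ for every small $h$, so \eqref{sumS} gives \eqref{crit1}. Hence $d\le d_*$ for all $d<T/2\pi$, that is, $T\le2\pi d_*$. The proof is complete.

\section{Proof of Theorem \ref{two}}

We use two elementary facts. First, if $q$ is monic of degree $N$ and $J$ is an interval of fixed length, then
\begin{equation}\label{monic} \int_J|q(x/R)|^2dx\gtrsim R^{-2N}. \end{equation}
Second, for $a,s>0$ there is $W\in B_a$ with $W(t)\asymp(1+|t|)^{-s}$ on $\R$. It is obtained by convolving $(1+|t|)^{-s}$ with a nonzero, nonnegative Schwartz function from $B_a$.

\begin{lemma}\label{damp}
Let $p$ be a polynomial of degree at most $n$, $n\ge1$, and
\[ f(t)=p(t)\Bigl(\frac{\sin u}u\Bigr)^{2n},\qquad u=\frac{a(t-x)}{2n}. \]
Then $f\in B_a$, $f(x)=p(x)$, $|f|\le|p|$ on $\R$, and $|f(t)|\le e^{-n}\max_\R|f|$ for $|t-x|\ge8en/a$.
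\end{lemma}

\begin{proof}
Only the last claim needs proof. Let $m=\max_\R|f|$. For $|u|\le1$ we have $|p|\le2^nm$. By Chebyshev's inequality for polynomials, $|p|\le2^nm(2|u|)^n$ for $|u|\ge1$. Hence $|f|\le m(4/|u|)^n$ there.
\end{proof}

\textit{Necessity.} Let $X$ be two-sided SLND on $[0,T]$. Put $a=T/10$ and $\omega(t)=(1+|t|)^{-2}$. Let $k(x)\le\infty$ be the least constant such that
\[ |f(x)|^2\le k(x)\int|f(t)|^2\omega(t-x)\,d\mu(t),\qquad f\in B_a . \]
We first prove \eqref{crit2} with $k$ in place of $K_\Lambda$.

Let $R$ be large and $h=1/R$. With $v_h$ from lemma \ref{dual}, define
\[ \Phi_h(u)=\frac1{2\pi}\int_{-3}^3v_h(t)e^{-itu}dt,\qquad\Psi(x)=h\Phi_h(hx). \]
Then $\Psi\in B_a$. Since $v_h(t)=0$ for $3\le|t|\le4a/h$, we have $\int F\Psi\,dx=\int F\gamma_h\,d\mu$ for every Schwartz function $F\in B_{4a}$. Fix a Schwartz function $\kappa\in B_{3a}$ such that $F(x)=\int F(t)\kappa(t-x)\,dt$ for all $F\in B_{2a}$. For $f\in B_a$ we get
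\[ f(x)\Psi(x)=\int f(t)\kappa(t-x)\Psi(t)\,dt=\int f(t)\kappa(t-x)\gamma_h(t)\,d\mu(t). \]
By the Schwarz inequality, $k(x)|\Psi(x)|^2\lesssim\int\omega(t-x)|\gamma_h(t)|^2d\mu(t)$ wherever $\Psi(x)\ne0$. Integration in $x$ gives $\int k|\Psi|^2dx\lesssim h$.

The entire functions $\Phi_h$ form a precompact family, and $0$ is not a limit point of it. So the number of their zeroes in $|u|\le2$ is bounded by some $N$. After these zeroes are divided out, Harnack's inequality bounds the modulus of the quotient from below on $[0,1]$. Thus $|\Phi_h|\gtrsim|q_R|$ on $[0,1]$ for a monic $q_R$, which has degree $N$ after multiplication by a power of $u$. Consequently
\begin{equation}\label{kint} \frac1R\int_0^R|q_R(x/R)|^2k(x)\,dx\lesssim1 . \end{equation}

It remains to show that $K_\Lambda(x)\le2k(x)$ for $\Lambda=8e/a$ and large $x$. Let $n=n(x)$, $\deg p\le n$, and $\int_{I(x)}|p|^2d\mu\le1$. Take $f$ from lemma \ref{damp} and put $m=\max_\R|f|$. For $x/2\le y\le2x$,
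\begin{equation}\label{tail} \int|f(t)|^2\omega(t-y)\,d\mu(t)\le1+Cxe^{-2n}m^2 . \end{equation}
The maximum $m$ is attained in $I(x)$. By Bernstein's inequality, $|f|\ge m/2$ on an interval of length $1/a$ inside $[x/2,2x]$. By \eqref{monic} and \eqref{kint} with $R=2x$, this interval contains a point $y$ with $k(y)\lesssim x^{2N+1}$. Hence
\[ m^2\lesssim x^{2N+1}(1+xe^{-2n}m^2). \]
Since $n\ge\log^2x$, it follows that $m^2\lesssim x^{2N+1}$ for large $x$. Then the right side of \eqref{tail} is at most $2$, and $|p(x)|^2=|f(x)|^2\le2k(x)$, as required.

\medskip

\textit{Sufficiency.} Assume \eqref{crit2} and write $K=K_\Lambda$. This function is even. Put $a_0=1/(e^2\Lambda)$. By Bernstein's inequality, a function $F\in B_{a_0}$ differs on $I(x)$ from its Taylor polynomial of degree $n(x)$ at $x$ by at most $e^{-n(x)}\sup_\R|F|$. Hence
\begin{equation}\label{taylor} \frac{|F(x)|^2}{K(x)}\le2\int_{I(x)}|F|^2d\mu+C|x|e^{-2n(x)}\sup_\R|F|^2,\qquad|x|\ge x_0 . \end{equation}
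By \eqref{crit2} and \eqref{monic}, every unit interval in $\{|x|\ge x_0\}$ contains a point $y$ with $K(y)\lesssim|y|^{2N+1}$. Choose $x_1\ge x_0$ so large that, for all such $y$ with $|y|\ge x_1$, we have $\Lambda n(y)\le|y|/2$, and \eqref{taylor} yields
\begin{equation}\label{good} |F(y)|^2\le C|y|^{2N+1}\int_{I(y)}|F|^2d\mu+\tfrac18\sup_\R|F|^2 . \end{equation}
Then choose $a\le a_0/2$ with $1/(4a)\ge x_1+1$. We shall prove \eqref{ineq} for $f\in\mathcal F(h,a)$ and small $h$.

Take $W\in B_a$ with $W\asymp(1+|t|)^{-N-2}$, and put $F=fW$. Within distance $1/(4a)$ of a point where $|F|$ is maximal, $|F|$ is at least half its maximum. This range contains a point $y$ at which \eqref{good} holds. As $d\mu\lesssim|y|^3d\Delta$ on $I(y)$, we get $\sup_\R|F|\lesssim\|f\|$, that is,
\begin{equation}\label{apriori} |f(t)|\lesssim(1+|t|)^{N+2}\|f\| . \end{equation}

Next apply \eqref{taylor} to $F(t)=f(t)\kappa(t-x)$, where now $\kappa\in B_a$ is a Schwartz function with $\kappa(0)=1$. Multiply by $w(x)$ and integrate over $|x|\ge x_0$. By \eqref{apriori} the last term contributes $O(\|f\|^2)$. So does the first term on the right, because $w(x)\le(1+|t-x|)^3w(t)$ for $|x|\ge1$. Thus
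\begin{equation}\label{sampling} \int_{|x|\ge x_0}|f|^2\,\frac wK\,dx\lesssim\|f\|^2 . \end{equation}

We now construct a function to pair with $f$. Let $R=1/h\ge x_0$, and let $q_j$ be a polynomial which attains the infimum in \eqref{crit2}, up to an error at most $1$, at the scale $2^jR$, $j\ge0$. Projecting its zeroes onto $[0,1]$ does not increase $|q_j|$ on $[0,1]$, so we may assume that they lie there. Define, counting multiplicities,
\[ \Pi(u)=\prod_{q_0(z)=0}(u^2-z^2)\ \prod_{j\ge1}\ \prod_{q_j(z)=0,\ z\ge1/4}\Bigl(1-\frac{u^2}{4^jz^2}\Bigr). \]
This product and all its subproducts are bounded by $\exp(C\log^2(2+|u|))$ in $\C$, uniformly in $h$. Also $|\Pi(i)|\ge1$. Let $A_0=[-1,1]$ and $A_j=\{u\in\R:2^{j-1}\le|u|\le2^j\}$. On $A_j$ the product of the factors with index $j$ is $O(|q_j(2^{-j}|u|)|)$, since each omitted zero is at distance at least $1/4$ from $2^{-j}|u|$.

Fix a nonzero $\Theta\in B_{1/3}$ which is real on $\R$ and satisfies $|\Theta(u)|\lesssim e^{-\sqrt{|u|}}$ there \cite[Section IV D]{Ko}. Put $\Phi=(\Pi\Theta)^2$. Then $\Phi\in B_{2/3}$, and
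\[ 0\le\Phi(u)\lesssim2^{-5j}|q_j(2^{-j}|u|)|,\qquad u\in A_j . \]
The functions $\Pi$ form a precompact family of which $0$ is not a limit point, so $\int\Phi\,du\gtrsim1$. By \eqref{crit2} and \eqref{w},
\begin{equation}\label{cost} \int_{|x|\ge x_0}h^2\Phi(hx)^2\,\frac Kw\,dx\lesssim\sum_{j\ge0}\frac{h^2\,2^{-10j}\,2^jR}{w(2^jR)}\lesssim\frac1{\varphi(h)} . \end{equation}
The Fourier transform of $\Phi(hx)$ vanishes at all the nonzero frequencies of $f$. Using \eqref{apriori} for $|x|\le x_0$, and the Schwarz inequality with \eqref{sampling} and \eqref{cost} elsewhere, we obtain
\[ 1\lesssim\int\Phi\,du=\int f(x)\,h\Phi(hx)\,dx\lesssim\bigl(h+\varphi(h)^{-1/2}\bigr)\|f\| . \]
This is \eqref{ineq}. So $X$ is two-sided SLND on $[0,a]$, and theorem \ref{two} is proved.

\subsection{Extensions and modifications}

The criteria give sufficient conditions which involve only the masses of intervals. Fix $L>0$ and put $m_j=\mu([jL,(j+1)L))$. In theorem \ref{LX} such masses are bounded below. It is enough to bound them in the mean.

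\begin{proposition}\label{masses}
Let $j_0\ge1$.

(a) If $\sum_{j_0\le j\le k}\log^+(1/m_j)=O(k)$, then $X$ is one-sided SLND on $[0,T]$ for every $T<\pi/L$.

(b) If $\sum_{j_0\le j\le k}1/m_j=O(k)$, then $X$ is two-sided SLND on some interval.
\end{proposition}

\begin{proof}
(a) By the Lagrange interpolation formula, if $p$ is monic of degree $n$ and $t_0,\dots,t_n$ are real points at mutual distances at least $L$, then
\begin{equation}\label{lagrange} \max_i|p(t_i)|\ge n!\,(L/2)^n . \end{equation}
Let $d<1/(2L)$. Consider the blocks $\pm[jL,(j+1)L)$ with even $j\ge j_0$. Suppose that an interval $I$ with $d|I|=n$ contains $n+1$ blocks of mass at least $e^{-n}$. Each of them has a point where $|p|^2\le e^n\int_I|p|^2d\mu$. By \eqref{lagrange}, $I$ is not thin if $M$ is large in terms of $d$ and $L$.

An interval $I$ contains $|I|/(2L)-O(1)$ blocks. So a long thin interval contains at least $c|I|$ blocks with $\log(1/m_j)\ge d|I|$. Thus $|I|^2\lesssim\sum\log^+(1/m_j)$, where the sum is over the blocks in $I$. Intervals of bounded length contribute $O(R)$ to \eqref{crit1}. Hence $d_*\ge1/(2L)$.

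(b) Put $a=1/(4L)$ and $\Lambda=9e/a$. Let $\deg p\le n=n(x)$, take $f$ from lemma \ref{damp}, and put $F(t)=f(t)W(t-x)$, where $W\in B_a$ and $W\asymp(1+|t|)^{-1}$. We have $\max_\R|F|\gtrsim\max_\R|f|/n$. So for large $x$ the maximum of $|F|$ is attained within distance $8en/a$ of $x$, in some block $[jL,(j+1)L)\subset I(x)$. By Bernstein's inequality, $|F|$ is at least half its maximum on this block. Hence
\[ |p(x)|^2\lesssim\max_\R|F|^2\lesssim\frac1{m_j(1+|jL-x|)^2}\int_{I(x)}|p|^2d\mu . \]
Therefore $K_\Lambda(x)\lesssim\sum m_j^{-1}(1+|jL-x|)^{-2}$, where the sum is over the blocks in $I(x)$. Integration gives \eqref{crit2} with $N=0$.
\end{proof}

\section{Examples}

In all the examples $\varphi(h)=h^{2H}$ on $(0,1]$, with $0<H<1$.

$1^\circ$ (Gaussian Fourier series). Let $E\subset\mathbb N$ and
\[ X(t)=\sum_{k\in E}k^{-H-1/2}\bigl(\xi_k(\cos kt-1)+\xi_k'\sin kt\bigr), \]
with independent standard Gaussian coefficients. Then $\mu$ is half the counting measure of $E\cup(-E)$. An interval with $d|I|=n$ which contains at most $n$ points of this set is thin. By \eqref{lagrange}, no other interval is thin when $M$ is large. So \eqref{crit1} becomes a counting condition.

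For instance, let $E$ contain each positive integer independently with probability $\beta\in(0,1)$. If $d>\beta$, then almost surely the intervals $(0,n/d)$ are thin for all large $n$, and \eqref{crit1} fails. If $d<\beta$, then the length of the longest thin interval meeting $[j,j+1]$ has an exponential tail, and \eqref{crit1} holds almost surely by the ergodic theorem. Hence, for almost every $E$, the process is one-sided SLND on $[0,T]$ for $T<2\pi\beta$ and is not for $T>2\pi\beta$. Theorem \ref{LX} does not apply here, because $E$ has arbitrarily long gaps.

$2^\circ$ (Fractional Brownian motion with gaps in the spectrum). Let $\mu$ be Lebesgue measure outside gaps of lengths $\ell_k\le4^k/10$ centered at $\pm4^k$, $k\ge1$. Then $\sigma^2(h)\asymp h^{2H}$ for small $h$.

By P\'olya's inequality, the real set $\{|p|\le\rho^n\}$ has length at most $4\rho$ when $p$ is monic of degree $n$. Taking $\rho=|I|/32$, we see that for $M=10$ the gaps cover at least three quarters of any thin interval $I$. Such an interval meets only one gap, and its length is at most $4\ell_k/3$. Conversely, for any $d$ and $M$, a gap of length $\ell_k\ge1/d$ contains a thin interval of length at least $\ell_k-1/d$.

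Thus $X$ is one-sided SLND on every interval if $\ell_k=O(2^k)$, and on no interval otherwise. If $\ell_k/k^2$ is unbounded, then for every $\Lambda$ we have $K_\Lambda=\infty$ on arbitrarily remote intervals, so \eqref{crit2} fails. In particular, $\ell_k=2^k/10$ gives a process which is one-sided SLND on every interval and two-sided SLND on none.

$3^\circ$ (Exceptional frequencies). Let $x_j=2^{10^j}$, $j\ge1$. Let $\mu$ have density $x_j^{-2}$ on the intervals $\pm[x_j,x_j+\log^3x_j]$, and density $1$ elsewhere. For Lebesgue measure $K_\Lambda\asymp1$, as one sees from the Legendre polynomials. Hence, for $x>0$, we have $K_\Lambda\asymp x_j^2$ on most of the $j$th interval, $K_\Lambda\lesssim x_j^2$ within distance $O(\log^2x_j)$ of it, and $K_\Lambda\asymp1$ elsewhere.

Condition \eqref{crit2} fails for $N=0$, as the scales $R=2x_j$ show. It holds for $N=1$ with $q(u)=u-x_j/R$, where $x_j$ is the largest of these points not exceeding $2R$. So the process is two-sided SLND on some interval, although the means of $K_\Lambda$ are unbounded.

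\end{document}
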